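\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\Diamond$}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\let\le\leqslant
\let\ge\geqslant

\begin{document}
\title{Erd\H{o}s-Hajnal properties from neighborhood complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a bipartite graph with sides $A$ and $B$ in which the vertices of either side have at most $c|X|$ distinct neighborhoods in any nonempty subset $X$ of the other side. We prove that for every $\eps\in(0,1)$ there are sets $A'\subseteq A$ and $B'\subseteq B$ such that
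\begin{itemize}
\item $|A'|\ge(1-\eps)|A|$ and $|B'|\ge\eps^{\Oh(c)}\cdot\Omega(|B|/c)$; and
\item each vertex of $A'$ is complete or anticomplete to $B'$.
\end{itemize}
Hence every class with linear neighborhood complexity has the strong Erd\H{o}s-Hajnal property, with pairs of the optimal size $\Omega(n/c)$. This applies to all hereditary small classes and all classes of bounded flip-width. We also show that the better of our bound and a classical logarithmic bound is nearly optimal. Together, the two bounds extend and sharpen a theorem of Bria\'nski, Micek, Pilipczuk and Seweryn on powers of nowhere dense classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Pure pairs and neighborhoods.}
Two disjoint vertex sets in a graph form a \emph{pure pair} if they are complete or anticomplete to each other. A class of graphs has the \emph{strong Erd\H{o}s-Hajnal property} if, for some $\delta>0$, each of its members on $n\ge2$ vertices has a pure pair with both sides of size at least $\delta n$. Say that a vertex \emph{splits} a set if it has both a neighbor and a non-neighbor in that set. If $A'$ and $B'$ are disjoint and no vertex of $A'$ splits $B'$, then at least half of $A'$ forms a pure pair with $B'$.

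Bria\'nski, Micek, Pilipczuk and Seweryn~\cite[Theorem~2]{BMPS} showed that powers of sparse graphs come close to having this property. Fix a nowhere dense class $\Cc$, a positive integer $d$, and $\eps>0$. If $A$ and $B$ are vertex sets in a graph $G\in\Cc$ and $A\cup B$ is large enough, then there are disjoint $A'\subseteq A$ and $B'\subseteq B$ with
\begin{equation}\label{eq:bmps}
|A'|\ge(1-\eps)|A|,\qquad |B'|\ge\frac{|B|}{|A\cup B|^{\eps}},
\end{equation}
such that no vertex of $A'$ splits $B'$ in the power $G^d$. The same holds for every binary relation defined by a formula of First-Order logic $\FO$~\cite[Theorem~4]{BMPS}.

We study what determines the loss in~\eqref{eq:bmps}. Call a graph $G$ \emph{$c$-linear} if
\[
|\{N(v)\cap X: v\in V(G)\}|\le c|X|\qquad\text{for every nonempty }X\subseteq V(G).
\]
A class has \emph{linear neighborhood complexity} if its members are $c$-linear for a common constant $c$. Examples are classes of bounded merge-width or bounded flip-width~\cite{BG}. By a recent theorem of Sylvester, Zamaraev and Zhukovskii~\cite{SZZ}, so is every hereditary \emph{small} class, that is, one with $n!\,2^{\Oh(n)}$ labeled $n$-vertex members. Dreier et al.~\cite{DMMPT} proved that $n$-vertex graphs from a monadically dependent class are $n^{o(1)}$-linear. This covers the powers of nowhere dense classes.

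Welzl's method of spanning paths with few crossings~\cite{Welzl} turns any such bound into a statement like~\eqref{eq:bmps}. However, it loses a logarithm of the number of vertices even when $c$ is constant, so it does not give pairs of linear size.

\subsection*{Our results.}
We give a bound in which the loss does not depend on the size of the graph. It is convenient to work with a bipartite graph with nonempty sides $A$ and $B$. For $X\subseteq A$, let $B/X$ be the partition of $B$ according to the neighborhood in $X$, and define $A/Y$ for $Y\subseteq B$ symmetrically. For a positive integer $c$, we say that $(A,B)$ is a \emph{$c$-linear pair} if
\[
|B/X|\le c|X|\quad\text{and}\quad |A/Y|\le c|Y|\qquad\text{for all nonempty $X\subseteq A$ and $Y\subseteq B$.}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $c$-linear pair $(A,B)$ and every $\eps\in(0,1)$, there exist $A'\subseteq A$ and $B'\subseteq B$ such that
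\[
|A'|\ge(1-\eps)|A|,\qquad
|B'|\ge\frac{|B|}{Cc}\cdot\max\left\{\eps^{Cc},\ \frac{\eps}{\log(2c)\log(2|B|)}\right\},
\]
and no vertex of $A'$ splits $B'$.
\end{theorem}

The first term of the maximum is the new one. The second is what Welzl's method gives, and we include it because the two terms together are nearly optimal. The first term comes from the following lemma.

\begin{lemma}\label{lem:key}
Let $(A,B)$ be a $c$-linear pair and let $t$ be an integer with $1\le t\le16c$. Then there exist $A'\subseteq A$ and $B'\subseteq B$ such that
\[
|A'|\ge\frac{t}{512c}\,|A|,\qquad |B'|\ge\frac{8^{-t}}{128c}\,|B|,
\]
and no vertex of $A'$ splits $B'$.
\end{lemma}

The case $t=1$ already yields the strong Erd\H{o}s-Hajnal property.

\begin{theorem}\label{thm:seh}
Every $c$-linear graph on $n\ge2$ vertices has a pure pair with both sides of size at least $n/(3072c)$. Thus every class with linear neighborhood complexity has the strong Erd\H{o}s-Hajnal property. In particular, so does every hereditary small class and every class of bounded flip-width.
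\end{theorem}

Theorem~\ref{thm:main} also implies the two theorems of~\cite{BMPS} quoted above, for a wider family of classes and with a bound on $|B'|$ that does not involve $A$. This consequence needs only the second term and the theorem of~\cite{DMMPT}.

\begin{corollary}\label{cor:dependent}
For every monadically dependent class $\Cc$, $\FO$ formula $\varphi(x,y)$, and $\eps>0$, there is $k_0$ such that the following holds. If $G\in\Cc$ and $A,B\subseteq V(G)$ with $|B|\ge k_0$, then there are disjoint $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge(1-\eps)|A|$ and $|B'|\ge|B|^{1-\eps}$ such that, for each $a\in A'$, the truth value of $\varphi(a,b)$ in $G$ is the same for all $b\in B'$.
\end{corollary}

One might expect that the logarithms in Theorem~\ref{thm:main} can simply be deleted, leaving $|B'|=\Omega(\eps|B|/c)$. This is false: every bound independent of $|B|$ must be exponential in $c$.

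\begin{theorem}\label{thm:optimal}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1/2]$, let $c\ge12$ and $n\ge(c/\eps)^C$ be integers, and let $L=\lceil (c/\eps)\log n\rceil$. Then there is a $c$-linear pair $(A,B)$ with $|A|,|B|\le n$ in which every set $B'\subseteq B$ split by at most $\eps|A|$ vertices of $A$ satisfies
\[
\frac{|B'|}{|B|}\le 2\eps^{c-1}+\frac{C\log^5L}{L}.
\]
\end{theorem}

In this range of parameters, the best ratio $\delta=|B'|/|B|$ that can be guaranteed for $|B|\le n$ therefore satisfies
\[
\max\left\{\eps^{\Oh(c)},\ \Omega\Big(\frac1{L\log L}\Big)\right\}\ \le\ \delta\ \le\ \eps^{\Omega(c)}+\Oh\Big(\frac{\log^5L}{L}\Big).
\]
We do not determine the constant in the exponent or the correct power of $\log L$. Finally, Theorem~\ref{thm:seh} is tight up to a constant factor, and neither of the two inequalities defining a $c$-linear pair can be dropped.

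\begin{proposition}\label{prop:negative}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every integer $c\ge2$ there are $c$-linear graphs, with an arbitrarily large number $n$ of vertices, in which every pure pair has a side of size less than $8n/c$.
\item For every $\delta\in(0,1)$ there is a bipartite graph with sides $A$ and $B$ such that $|B/X|\le12|X|$ for all nonempty $X\subseteq A$, but no sets $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\delta|A|$ and $|B'|\ge\delta|B|$ form a pure pair.
\end{enumerate}
\end{proposition}

\subsection*{Other related work.}
The conjecture on low shrubdepth colorings that motivated~\cite{BMPS} was proved by Dreier et al.~\cite{DGKPT} and extended to hereditary stable classes by Braunfeld et al.~\cite{BNOS}. These colorings give pure pairs of size $n^{1-o(1)}$.

The result closest to Theorem~\ref{thm:seh} is due to Bonamy and Geniet~\cite{BG}, who found pure pairs of size $\Omega(n/k^2)$ in graphs of radius-$1$ merge-width $k$. To our knowledge, linear neighborhood complexity is not known to bound this parameter. Their proof stops a merge sequence when a large part first appears. We have no such sequence, and instead take a smallest set of vertices whose neighborhoods cut much of the other side into small parts. The step that passes to a smaller set, Lemma~\ref{lem:bins}, is similar in spirit to the damping theorem of Dreier, M\"ahlmann, Pilipczuk and Toru\'nczyk~\cite{DMPT}. They iterate their theorem logarithmically many times, whereas the minimal choice lets us prove Lemma~\ref{lem:key} in one step.

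Tomon~\cite{Tomon} considered degree-bounded classes, which include the hereditary classes of linear neighborhood complexity. He found anticomplete pairs of almost linear size between the sides of their bipartite members of density bounded away from $1$, and showed that linear size is impossible in that generality. His example places random matchings at $\Theta(\log\log n)$ scales and is analyzed by a telescoping sum. Our example shares both ideas. Its matchings come from iterated random lifts, which allows nearly $\log n$ scales.

\subsection*{Organization.}
Section~\ref{sec:prelim} collects two standard tools. We prove Lemma~\ref{lem:key} in Section~\ref{sec:key} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:classes} derives Theorem~\ref{thm:seh} and Corollary~\ref{cor:dependent}. The examples for Theorem~\ref{thm:optimal} and Proposition~\ref{prop:negative} are in Section~\ref{sec:examples}.

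\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm. A family of sets is \emph{laminar} if any two of its members are nested or disjoint. The \emph{VC-dimension} of a family $\Ff$ is the largest size of a set $X$ such that $\{F\cap X:F\in\Ff\}$ contains all subsets of $X$. We use Haussler's packing lemma in the following form.

\begin{lemma}[\cite{Haussler}, see~\cite{Mustafa}]\label{lem:packing}
There is an absolute constant $C_0\ge1$ with the following property. Let $d\ge1$ and $\eta\in(0,1]$. Let $\Ff$ be a family of subsets of a nonempty finite set $A$, of VC-dimension at most $d$, in which any two members differ in at least $\eta|A|$ elements. Then there is a nonempty $X\subseteq A$ with $|X|\le C_0d/\eta$ and $|\Ff|\le2\,|\{F\cap X:F\in\Ff\}|$.
\end{lemma}

We also need tail bounds for negatively correlated events; see~\cite{PS}.

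\begin{lemma}\label{lem:tail}
Let $\xi_1,\dots,\xi_N$ be $\{0,1\}$-valued random variables, and let $p_1,\dots,p_N\in[0,1]$ satisfy $\mathbb E\prod_{i\in I}\xi_i\le\prod_{i\in I}p_i$ for all $I\subseteq[N]$. Put $\xi=\sum_i\xi_i$ and $\mu=\sum_ip_i$. Then for all $\eta,u\ge0$,
\[
\mathbb P(\xi\ge\mu+\eta N)\le e^{-2\eta^2N}\qquad\text{and}\qquad\mathbb P(\xi\ge2\mu+u)\le2^{-u}.
\]
\end{lemma}
\begin{proof}
For $z\ge1$, expanding $z^\xi=\prod_i(1+(z-1)\xi_i)$ gives $\mathbb Ez^\xi\le\prod_i(1+(z-1)p_i)$. The right side is the value for independent variables with means $p_i$, so the proof of Hoeffding's inequality gives the first bound. For $z=2$ we get $\mathbb E2^\xi\le e^\mu\le2^{2\mu}$, and Markov's inequality gives the second.
\end{proof}

A uniformly random permutation of $[m]$ maps $k$ given elements into a given set of size $\psi m$ with probability at most $\psi^k$. In both of our applications, the hypothesis of Lemma~\ref{lem:tail} follows from this fact, applied to independent permutations.

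\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Throughout this section $(A,B)$ is a $c$-linear pair. This assumption is symmetric, so every definition and lemma also applies with the sides exchanged. We start with a greedy argument, analogous to the closure lemma for sparse graphs of Drange et al.~\cite{Drange}.

\begin{lemma}\label{lem:closure}
For every nonempty $X\subseteq A$ there is a partition $\Pp$ of $B$ that refines $B/X$, has at most $2c|X|$ parts, and is such that every vertex of $A$ splits fewer than $2c$ of its parts.
\end{lemma}
\begin{proof}
Let $X_0=X$. As long as some $a\in A$ splits at least $2c$ parts of $B/X_i$, let $X_{i+1}=X_i\cup\{a\}$. Each step increases the number of parts by at least $2c$, so
\[
2ci<|B/X_i|\le c(|X|+i).
\]
Hence the process stops at some $i<|X|$, and we take $\Pp=B/X_i$.
\end{proof}

For a positive integer $r$, call a set $X\subseteq A$ \emph{$r$-fine} if the parts of $B/X$ of size at most $|B|/(4r)$ cover at least half of $B$. The empty set is not $r$-fine. If $X$ is not $r$-fine, then some fewer than $4r$ parts of $B/X$ together cover more than half of $B$.

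\begin{lemma}\label{lem:bins}
Let $X\subseteq A$ be $r$-fine and let $s\in[r]$. Then there are pairwise disjoint sets $B_1,\dots,B_s\subseteq B$, sets $F_1,\dots,F_s\subseteq A$, and a set $Y\subseteq B$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|B_i|\ge|B|/(4r)$ for all $i\in[s]$;
\item $|Y|\le\frac{4cs}{r}|X|$ and $\sum_{i=1}^s|F_i|\le\frac{4cs}{r}|A|$; and
\item\label{it:same} for all $i\in[s]$, any two vertices of $A\setminus F_i$ with the same neighbors in $Y$ have the same neighbors in $B_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\Pp$ from Lemma~\ref{lem:closure}. Since $\Pp$ refines $B/X$, its parts of size at most $|B|/(4r)$ cover at least half of $B$. Build $B_1,\dots,B_r$ one after another, adding unused parts of this kind to $B_i$ until $|B_i|\ge|B|/(4r)$. Each $B_i$ ends up smaller than $|B|/(2r)$, so we do not run out of parts.

Let $Y_i$ consist of one vertex from each part of $\Pp$ contained in $B_i$. Let $F_i$ be the set of vertices of $A$ that split at least one of these parts. By Lemma~\ref{lem:closure},
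\[
\sum_{i=1}^r\left(\frac{|Y_i|}{|X|}+\frac{|F_i|}{|A|}\right)\le2c+2c=4c.
\]
Renumber so that the $s$ smallest summands come first. Their sum is at most $4cs/r$, so (ii) holds for $Y=Y_1\cup\dots\cup Y_s$. A vertex of $A\setminus F_i$ splits no part contained in $B_i$, so its neighbors in $Y_i$ determine its neighbors in $B_i$. This gives~\ref{it:same}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $r_A=32c$ and $r_B=16ct$. If $A$ is not $r_B$-fine, then $B/A$ has a part $B'$ of size more than $|B|/(64ct)$, and we are done with $A'=A$. So we may define $k$ as the least size of an $r_B$-fine subset of $A$. Let $\ell$ be the least size of an $r_A$-fine subset of $B$, with $\ell=\infty$ if there is none. Note that $k,\ell\ge1$.

\smallskip
\emph{Case 1: $k\le t\ell$.}
Apply Lemma~\ref{lem:bins} to an $r_B$-fine subset of $A$ of size $k$, with $s=1$. We obtain $B_1$, $F_1$ and $Y$ with
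\[
|B_1|\ge\frac{|B|}{64ct},\qquad|F_1|\le\frac{|A|}4,\qquad|Y|\le\frac{k}{4t}<\ell.
\]
Thus $Y$ is not $r_A$-fine, and fewer than $128c$ parts of $A/Y$ cover more than half of $A$. These parts contain at least $|A|/4$ vertices outside $F_1$. As $t\le128c$, we can select at most $t$ of them that together contain at least $t|A|/(512c)$ vertices outside $F_1$. Let $A'$ be the set of these vertices.

By~\ref{it:same}, the vertices of $A'$ have at most $t$ distinct neighborhoods in $B_1$. These neighborhoods cut $B_1$ into at most $2^t$ sets, none of which is split by a vertex of $A'$. The largest of them has size at least $2^{-t}|B|/(64ct)\ge8^{-t}|B|/(128c)$, and we take it as $B'$.

\smallskip
\emph{Case 2: $t\ell<k$.}
Apply Lemma~\ref{lem:bins}, with the sides exchanged, to an $r_A$-fine subset of $B$ of size $\ell$, with $s=2t\le r_A$. We obtain disjoint sets $A_1,\dots,A_{2t}\subseteq A$, sets $F_1,\dots,F_{2t}\subseteq B$, and $X\subseteq A$ with
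\[
|A_i|\ge\frac{|A|}{128c},\qquad\sum_{i=1}^{2t}|F_i|\le\frac{t|B|}4,\qquad|X|\le\frac{t\ell}4<k.
\]
Call a vertex of $B$ \emph{good} if it lies in fewer than $t$ of the sets $F_i$. At most $|B|/4$ vertices are not good. Since $X$ is not $r_B$-fine, fewer than $64ct$ parts of $B/X$ cover more than half of $B$. Hence one part contains at least $|B|/(256ct)$ good vertices.

Classify the good vertices $b$ of this part by the set $\{i\in[2t]:b\notin F_i\}$. Let $B'$ be the largest class and let $I$ be its set of indices. Then $|I|>t$ and, since $2t\le2^t$,
\[
|B'|\ge\frac{4^{-t}}{256ct}\,|B|\ge\frac{8^{-t}}{128c}\,|B|.
\]
Let $A'=\bigcup_{i\in I}A_i$, so that $|A'|\ge t|A|/(128c)$. By~\ref{it:same}, all vertices of $B'$ have the same neighbors in $A'$. In other words, no vertex of $A'$ splits $B'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It suffices to prove the theorem for each of the two terms of the maximum separately.

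\begin{proof}[Proof for the first term]
Let $\gamma=\ln(1/\eps)$, so $\gamma\ge1-\eps$. Suppose first that $1-\eps\le1/32$. Then Lemma~\ref{lem:key} applies with $t=\lceil512c(1-\eps)\rceil$. It gives $|A'|\ge(1-\eps)|A|$ and
\[
|B'|\ge\frac{8^{-512c\gamma-1}}{128c}\,|B|\ge\frac{\eps^{1100c}}{1024c}\,|B|.
\]

Now suppose that $1-\eps>1/32$, and let $j=\lceil32\gamma\rceil\le64\gamma$. Nonempty subsets of the two sides of a $c$-linear pair again form a $c$-linear pair. Starting with $(A_0,B_0)=(A,B)$, apply Lemma~\ref{lem:key} with $t=16c$ to $(A_i,B_i)$. We get $A_i'\subseteq A_i$ and $B_{i+1}\subseteq B_i$ such that no vertex of $A_i'$ splits $B_{i+1}$, and
\[
|A_i'|\ge\frac{|A_i|}{32},\qquad|B_{i+1}|\ge\frac{2^{-48c}}{128c}\,|B_i|\ge2^{-55c}|B_i|.
\]
Put $A_{i+1}=A_i\setminus A_i'$. Stop after $j$ rounds, or earlier if $A_i$ becomes empty. Let $A'$ be the union of the sets $A_i'$, and let $B'$ be the last set $B_i$. No vertex of $A'$ splits $B'$. Moreover, $|A\setminus A'|\le e^{-j/32}|A|\le\eps|A|$ and $|B'|\ge2^{-55cj}|B|\ge\eps^{2500c}|B|$.
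\end{proof}

\begin{proof}[Proof for the second term]
We follow Welzl~\cite{Welzl}. Define the distance between $b,b'\in B$ as $|N(b)\triangle N(b')|/|A|$. If the family of neighborhoods of vertices of $B$ has VC-dimension $d'\ge1$, then $2^{d'}\le cd'\le2c\cdot2^{d'/2}$. So this dimension is at most $d=2\log(2c)$. By Lemma~\ref{lem:packing}, among any $N\ge2$ vertices of $B$ some two are at distance at most $2C_0cd/N$.

Repeatedly join a closest pair of remaining vertices and discard one of the two. This produces a spanning tree on $B$ of total length at most $2C_0cd\ln|B|$. By the triangle inequality, in a depth-first order of this tree the distances between consecutive vertices sum to at most $W=4C_0cd\log(2|B|)$.

Let $r=\lceil W/\eps\rceil\le2W/\eps$. If $r>|B|$, let $B'$ be a single vertex. Otherwise, cut the order into $r$ intervals of size at least $\lfloor|B|/r\rfloor$, and let $B'$ be an interval in which the distances between consecutive vertices sum to at most $W/r\le\eps$. A vertex that splits $B'$ splits a pair of consecutive vertices of $B'$. So in both cases at most $\eps|A|$ vertices split $B'$, and $|B'|\ge|B|/(2r)\ge\eps|B|/(4W)$.
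\end{proof}

\section{From pairs to graph classes}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:seh}]
Partition the vertex set into sets $A$ and $B$ of size at least $n/3$ each. With the edges between them, they form a $c$-linear pair. Lemma~\ref{lem:key} with $t=1$ gives $|A'|\ge n/(1536c)$ and $|B'|\ge n/(3072c)$, and at least half of $A'$ forms a pure pair with $B'$. Hereditary small classes have linear neighborhood complexity by~\cite[Theorem~1]{SZZ}, and classes of bounded flip-width have it by~\cite{BG}.
\end{proof}

A \emph{transduction} marks a fixed number of arbitrary vertex subsets in a graph, defines new edges by a fixed $\FO$ formula that may refer to the marks, and takes an arbitrary induced subgraph. A class is \emph{monadically dependent} if no transduction produces all graphs from it. Transductions compose, so they preserve monadic dependence. Every nowhere dense class is monadically dependent~\cite{AA}. We use the following result.

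\begin{theorem}[{\cite[Theorem~2]{DMMPT}}]\label{thm:dmmpt}
For every monadically dependent class $\Cc$ and every $\gamma>0$ there is a constant $C$ such that $|\{N(v)\cap X:v\in V(G)\}|\le C|X|^{1+\gamma}$ for all $G\in\Cc$ and all nonempty $X\subseteq V(G)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:dependent}]
Assume that $\eps<1$ and $A\ne\emptyset$. Implicit constants in this proof may depend on $\Cc$, $\varphi$ and $\eps$. Form the bipartite graph on disjoint copies of $A$ and $B$ in which $ab$ is an edge if $G\models\varphi(a,b)$.

For $X\subseteq V(G)$, consider the graph on $V(G)$ whose edges are the pairs $xv$ with $x\in X$, $v\notin X$ and $G\models\varphi(x,v)$. A single transduction produces all these graphs from $\Cc$, so Theorem~\ref{thm:dmmpt} applies to them. Allowing $|X|$ further parts for the vertices of $X$, we get $|B/X|=\Oh(|X|^{1+\eps/2})$ for nonempty $X\subseteq A$. Symmetrically, $|A/Y|=\Oh(|Y|^{1+\eps/2})$ for nonempty $Y\subseteq B$. Since $|B/X|\le|B|$ and $|Y|\le|B|$, the pair $(A,B)$ is $c$-linear for some $c=\Oh(|B|^{\eps/2})$.

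Theorem~\ref{thm:main}, applied with $\eps/2$, gives $A_0\subseteq A$ and $B_0\subseteq B$ such that no vertex of $A_0$ splits $B_0$, where $|A_0|\ge(1-\eps/2)|A|$ and $|B_0|=\Omega(|B|^{1-\eps/2}/\log^2|B|)$. If $|B|$ is large enough, $B_0$ contains $\lceil2/\eps\rceil$ disjoint sets of size $\lceil|B|^{1-\eps}\rceil$. As a subset of $V(G)$, one of them contains at most $\eps|A|/2$ vertices of $A$. Call it $B'$, and let $A'=A_0\setminus B'$.
\end{proof}

Corollary~\ref{cor:dependent} gives~\eqref{eq:bmps} when $|B|\ge k_0$. When $|B|<k_0$ and $A\cup B$ is large, a set $B'$ with at most one vertex suffices for~\eqref{eq:bmps}.

\section{Negative examples}\label{sec:examples}

Theorem~\ref{thm:optimal} and Proposition~\ref{prop:negative}(ii) both follow from the next lemma. All implicit constants in this section are absolute.

\begin{lemma}\label{lem:example}
Let $K,q,h,L$ be positive integers with $K\ge2$ and $K,q,h\le L$. Then there is a bipartite graph with sides $A$ and $B$ such that
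\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:size} $|A|,|B|\le L^{\Oh(h\log(2h))}$;
\item\label{it:traces} $|B/X|\le12q|X|$ and $|A/Y|\le(K+1)|Y|$ for all nonempty $X\subseteq A$ and $Y\subseteq B$; and
\item\label{it:pairs} if $\eps\in(0,1)$ and $B'\subseteq B$ is split by at most $\eps|A|$ vertices of $A$, then
\[
\frac{|B'|}{|B|}\le2\eps^K+\Oh\left(\frac{K\eps\log^2L}{qh}+\frac1L\right).
\]
\end{enumerate}
\end{lemma}

The set $A$ will consist of the leaves of a forest of depth $h$, and each vertex of $B$ will be adjacent to the leaves below $K$ nodes of one level. To get~\ref{it:pairs}, we make these $K$-tuples look random on all earlier levels. To get~\ref{it:traces}, we make their projections to earlier levels locally sparse.

\begin{proof}
Let
\[
D=L^5,\qquad\rho=L^8,\qquad T=4\lceil\log(h+1)\rceil+2,\qquad s=\rho^{2T},\qquad m=s^4.
\]
Then $s\ge L^{96}$, the number $D$ divides $m$, and $\log m=\Oh(\log(2h)\log L)=\Oh(\log^2L)$. The elements of $\Lambda=[h]\times[D]$ are called \emph{labels}. Put $\Delta=|\Lambda|\le L^6$.

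For $0\le i\le h$, let $V_i=[K]\times[m]^i$ be the set of \emph{nodes} of level $i$. The children of $v\in V_{i-1}$ are the nodes $(v,t)$ with $t\in[m]$, and the nodes of $V_h$ are the \emph{leaves}. We regard a leaf as lying below itself. The \emph{type} of a node is its first coordinate. A \emph{block} of level $i$ is a subset of $V_i$ with exactly one node of each type, and a \emph{matching} of level $i$ is a partition of $V_i$ into blocks. A matching $M'$ of level $i$ is a \emph{lift} of a matching $M$ of level $i-1$ if the parents of the nodes of each block of $M'$ form a block of $M$. For $i\ge1$, a subset of $V_i$ is \emph{thin} if it contains at most $s$ children of each node.

\begin{claim}\label{clm:lifts}
There are matchings $M_i^\lambda$ of level $i$, for $0\le i<h$ and $\lambda\in\Lambda$, such that $M_i^\lambda$ is a lift of $M_{i-1}^\lambda$ for $i\ge1$, and the following hold.
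\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{it:mix} Let $j\in[h]$ and $\psi\colon V_i\to[0,1]$, and let $\psi_k$ be the average of $\psi$ over the nodes of type $k$. Then
\[
\frac1{Dm^i}\sum_{d\in[D]}\ \sum_{f\in M_i^{(j,d)}}\ \prod_{v\in f}\psi(v)\le\prod_{k=1}^K\psi_k+\frac i{L^2}.
\]
\item\label{it:sparse} If $i\ge1$ and $w\colon V_i\to\{0,1,2,\dots\}$ has thin support, then
\[
\exc_i(w):=\sum_{\lambda\in\Lambda}\ \sum_{f\in M_i^\lambda}\Big(\sum_{v\in f}w(v)-\max_{v\in f}w(v)\Big)\le3\sum_{v\in V_i}w(v).
\]
\end{enumerate}
\end{claim}
\begin{proof}
Let $M_0^\lambda=\{V_0\}$, which satisfies~\ref{it:mix} with equality. Suppose that level $i-1$ has been constructed. Choose independent uniformly random permutations $\pi_{\lambda,v}$ of $[m]$, for $\lambda\in\Lambda$ and $v\in V_{i-1}$. Let $M_i^\lambda$ consist of the blocks
\[
\{(v,\pi_{\lambda,v}(t)):v\in f\},\qquad f\in M_{i-1}^\lambda,\ t\in[m].
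\]
We show that~\ref{it:mix} fails with probability less than $1/2$ and~\ref{it:sparse} with probability at most $1/3$.

Both sides of~\ref{it:mix} are affine in each value $\psi(v)$, so it is enough to consider indicator functions of sets $S\subseteq V_i$. Fix $j$ and $S$, and for $v\in V_{i-1}$ let $\psi'(v)$ be the fraction of children of $v$ that lie in $S$. The function $\psi'$ has the same average on each type as $\mathbf 1_S$. For each of the $Dm^i$ triples $(d,f,t)$, consider the event that the corresponding block of $M_i^{(j,d)}$ is contained in $S$. These events satisfy the hypothesis of Lemma~\ref{lem:tail} with the numbers $\prod_{v\in f}\psi'(v)$. By~\ref{it:mix} for $\psi'$ on level $i-1$, the required inequality fails with probability at most $e^{-2Dm^i/L^4}=e^{-2Lm^i}$. The union bound over $j$ and $S$ gives $h2^{Km^i}e^{-2Lm^i}<1/2$.

Both sides of~\ref{it:sparse} are additive over the decomposition of $w$ into the indicator functions of the sets $\{v:w(v)\ge u\}$, $u\ge1$. So it is enough to consider $w=\mathbf 1_Z$ for a nonempty thin set $Z$. We use a union bound over connected sets, as in the work of Bilu and Linial~\cite{BL}. Call two nodes of $V_{i-1}$ adjacent if they share a block of some $M_{i-1}^\lambda$, and let $Z^-$ be the set of parents of the nodes of $Z$. Both sides are also additive over the components of $Z^-$, so assume that $Z^-$ is connected. Let $z=|Z|$.

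Suppose first that $i\ge2$ and $z\le s$. For $v\in V_{i-1}$, let $w'(v)$ be the number of children of $v$ in $Z$; the support of $w'$ is thin. For $f\in M_{i-1}^\lambda$, the nodes of $Z$ with parents in $f$ occupy at least $\max_{v\in f}w'(v)$ blocks of $M_i^\lambda$. Hence $\exc_i(\mathbf 1_Z)\le\exc_{i-1}(w')\le3z$, for every choice of the permutations.

In the remaining cases $z\ge i$, so $|V_{i-1}|\le m^z$. The set $Z^-$ is the vertex set of a walk with $2z$ steps, where staying in place is allowed, and each step has at most $\Delta K$ options. Given $Z^-$, there are at most $\binom{zm}z\le(em)^z$ choices of $Z$. So there are at most $(e\Delta^2K^2m^2)^z$ sets $Z$ of size $z$ to consider.

Fix one of them. Call a pair $(\lambda,u)\in\Lambda\times Z$ a \emph{collision} if the block of $M_i^\lambda$ containing $u$ contains a node of $Z$ of smaller type. Then $\exc_i(\mathbf 1_Z)$ is the number of collisions. Reveal the values $\pi_{\lambda,v}^{-1}(t)$, for $\lambda\in\Lambda$ and $(v,t)\in Z$, one at a time in nondecreasing order of type. As $Z$ is thin, each value is conditionally uniform among at least $m-s\ge m/2$ possibilities, of which at most $Ks$ create a collision. Thus there are at least $3z$ collisions with probability at most
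\[
\binom{\Delta z}{3z}\Big(\frac{2Ks}m\Big)^{3z}\le\Big(\frac{2\Delta Ks}m\Big)^{3z}.
\]
Altogether,~\ref{it:sparse} fails with probability at most $\sum_{z\ge1}(8e\Delta^5K^5s^3/m)^z\le\sum_{z\ge1}(22L^{35}/s)^z\le1/3$.
\cqed\end{proof}

Fix these matchings, and fix a map $d\colon[m]\to[D]$ that takes each value exactly $m/D$ times. For $j\in[h]$, $r\in[q]$ and $v\in V_{j-1}$, we will choose a permutation $\tau_{r,v}$ of $[m]$. Let $E_{j,r}$ consist of the blocks
\[
\{(v,\tau_{r,v}(t)):v\in f\},\qquad t\in[m],\ f\in M_{j-1}^{(j,d(t))}.
\]
This is a matching of level $j$. We give the displayed block the label $\lambda=(j,d(t))$. For every $i<j$, the ancestors of its nodes on level $i$ form a block of $M_i^\lambda$. For $S\subseteq V_j$, let $S^\circ\subseteq V_{j-1}$ be the set of nodes all of whose children are in $S$.

\begin{claim}\label{clm:inside}
The permutations can be chosen so that for all $j\in[h]$ and $S\subseteq V_j$, the number of pairs $(r,g)$ with $g\in E_{j,r}$ and $g\subseteq S$ is at most
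\[
2qm^j\left(\Big(\frac{|S|}{|V_j|}\Big)^K+\frac1L\right)+\big(|S|-m|S^\circ|\big)\log m+4|V_{j-1}|.
\]
\end{claim}
\begin{proof}
Fix $j$, and choose the permutations for this level independently and uniformly. For a fixed $S$, let $\psi(v)$ be the fraction of children of $v\in V_{j-1}$ that lie in $S$. As before, Lemma~\ref{lem:tail} applies to the events indexed by $(r,t,f)$, with the numbers $\prod_{v\in f}\psi(v)$. By~\ref{it:mix} and the AM--GM inequality, $\mu\le qm^j((|S|/|V_j|)^K+1/L)$.

Let $U$ be the set of nodes of $S$ whose parents are not in $S^\circ$, so $|U|=|S|-m|S^\circ|$. The bound fails for $S$ with probability at most $m^{-|U|}2^{-4|V_{j-1}|}$. Since $S^\circ$ and $U$ determine $S$, the sum of these probabilities is at most
\[
2^{|V_{j-1}|}\,(1+1/m)^{|V_j|}\,2^{-4|V_{j-1}|}\le(e/8)^{|V_{j-1}|}<1.
\]
So a suitable choice exists.
\cqed\end{proof}

We can now define the graph. Let $A=V_h$. For each $j\in[h]$, $r\in[q]$ and $g\in E_{j,r}$, put $m^{h-j}$ vertices into $B$, each adjacent exactly to the leaves below the nodes of $g$. Then $|A|=Km^h$ and $|B|=qhm^h$, which gives~\ref{it:size}.

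For~\ref{it:pairs}, let $A'$ be the set of vertices of $A$ that do not split $B'$. Every vertex of $A$ has degree at most $qhm^{h-1}=|B|/m$. We may assume that $|B'|>|B|/m$, and then $A'$ is anticomplete to $B'$. Let $S_i$ be the set of nodes of level $i$ with no leaf of $A'$ below them, and let $\sigma_i=|S_i|/|V_i|$. Then $S_j^\circ=S_{j-1}$ and $\sigma_0\le\dots\le\sigma_h\le\eps$. Each vertex of $B'$ comes from a block contained in some $S_j$. By Claim~\ref{clm:inside},
\[
\frac{|B'|}{|B|}\le\frac1h\sum_{j=1}^h\left(2\eps^K+\frac2L+\frac{K(\sigma_j-\sigma_{j-1})\log m}q+\frac{4K}{qm}\right)\le2\eps^K+\frac3L+\frac{K\eps\log m}{qh}.
\]
This proves~\ref{it:pairs}.

It remains to prove~\ref{it:traces}. The sets of leaves below single nodes form a laminar family. The neighborhoods of the vertices of $Y\subseteq B$ are unions of members of a subfamily of size at most $K|Y|$, and this subfamily cuts $A$ into at most $K|Y|+1$ parts. This gives the second inequality. The first follows from the next claim by summing over $r$. The \emph{trace} of a block on $X\subseteq A$ is the set of elements of $X$ below its nodes.

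\begin{claim}\label{clm:traces}
For every $r\in[q]$ and nonempty $X\subseteq A$, the blocks of $E_{1,r}\cup\dots\cup E_{h,r}$ have at most $12|X|$ distinct traces on $X$.
\end{claim}
\begin{proof}
Let $x(v)$ be the number of elements of $X$ below a node $v$. For $p\in X$, let $p_i$ be its ancestor on level $i$. For $k\ge1$, let $\ell_k(p)$ be the least $i$ with $x(p_i)\le\rho^k$. It exists because $x(p_h)=1$, and it is nonincreasing in $k$.

The blocks in which at most one node $v$ has $x(v)>0$ give at most $2|X|$ traces, because these traces form a laminar family on $X$. For each of the other blocks, choose two elements of $X$ below different nodes of the block, and call them its \emph{ends}. An element of $X$ is an end of at most one block of each level. We show that at most $10|X|$ blocks have ends.

Call a block of level $j$ \emph{early} if $j\le\ell_1(p)+1$ for one of its ends $p$. If $j<\ell_1(p)$, then the block contains a node $v$ with $x(v)>\rho$, and there are at most $h|X|/\rho\le|X|$ such blocks. Otherwise $j\in\{\ell_1(p),\ell_1(p)+1\}$, which leaves at most $2|X|$ blocks. So at most $3|X|$ blocks are early.

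Call a block of level $j$ \emph{unbalanced} if its ends can be named $p,p'$ so that $x(p_i)>\rho\,x(p_i')$ for some $i<j$. Given $i$, the node $u=p_i$, and the label of the block, there are fewer than $K$ choices of $p_i'$, and then fewer than $x(u)/\rho$ choices of $p'$. The label and $p'$ determine the block. So at most $h\Delta K|X|/\rho\le|X|$ blocks are unbalanced.

Call the remaining blocks with ends \emph{regular}. Consider a regular block of level $j$ with ends $p$ and $p'$, and let $k\ge1$. For $i=\ell_k(p)<j$ we have $x(p_i')\le\rho\,x(p_i)\le\rho^{k+1}$. Hence $\ell_{k+1}(p')\le\ell_k(p)$, and likewise with $p$ and $p'$ exchanged. For $p\in X$ and $0\le k\le T-1$, let $I_k(p)$ be the interval of integers from $\ell_{T+k}(p)$ to $\ell_{T-k}(p)$. These intervals are nonempty and grow with $k$. For the ends of a regular block we obtain
\begin{equation}\label{eq:nested}
I_{k-1}(p)\subseteq I_k(p')\subseteq I_{k+1}(p)\qquad\text{for all }k\in[T-2].
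\end{equation}

A nonempty interval $I\subseteq\{0,\dots,h\}$ has a unique element $i$ for which $i+1$ is divisible by the highest power of $2$. Call $i$ the \emph{center} of $I$, and call the exponent of this power the \emph{rank} of $I$. Nested intervals of equal rank have the same center. As $k$ grows, the rank of $I_k(p)$ never decreases, and it increases at most $\log(h+1)$ times. So $I_{k-1}(p)$ and $I_{k+1}(p)$ have different ranks for at most $2\log(h+1)\le(T-2)/2$ values $k\in[T-2]$. For all other values,~\eqref{eq:nested} shows that $I_k(p)$ and $I_k(p')$ have the same center. By averaging, we can fix one $k\in[T-2]$ for which this holds for at least half of the regular blocks.

Let $X_i$ be the set of $p\in X$ such that $I_k(p)$ has center $i$. It suffices to show that at most $3|X_i|$ regular blocks have both ends in $X_i$, since then there are at most $6|X|$ regular blocks. For $p\in X_i$ we have $x(p_i)\le\rho^{T+k}\le s$ and $i\le\ell_1(p)$. In particular, a regular block of level $j$ with an end in $X_i$ satisfies $i+1<j$, and we may assume that $i+1<h$. For $v\in V_{i+1}$, let $w(v)$ be the number of elements of $X_i$ below $v$. The support of $w$ is thin.

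Fix $\lambda\in\Lambda$ and $f\in M_{i+1}^\lambda$, and let $v^*$ maximize $w$ on $f$. Consider the regular blocks with label $\lambda$ and both ends in $X_i$ whose ancestors on level $i+1$ form $f$. Each has an end below a node of $f\setminus\{v^*\}$, and no two share an end. So there are at most $\sum_{v\in f}w(v)-w(v^*)$ of them. Summing over $\lambda$ and $f$ gives at most $\exc_{i+1}(w)\le3|X_i|$ blocks, by~\ref{it:sparse}.
\cqed\end{proof}

This completes the proof of Lemma~\ref{lem:example}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $C_1\ge1$ be such that the bound in~\ref{it:size} is at most $L^{C_1h\log(2h)}$. Apply Lemma~\ref{lem:example} with the given $L$ and with
\[
q=\lfloor c/12\rfloor,\qquad K=\min\{c-1,\lceil\log L\rceil\},\qquad h=\max\left\{1,\left\lfloor\frac{\log n}{2C_1\log^2L}\right\rfloor\right\}.
\]
By~\ref{it:traces}, the pair $(A,B)$ is $c$-linear. If $h>1$, then $C_1h\log(2h)\log L\le2C_1h\log^2L\le\log n$, so $|A|,|B|\le n$. If $h=1$, then $|A|,|B|\le L^{C_1}\le(2n^{1/C}\log n)^{C_1}\le n$, provided that $C$ is large enough.

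Since $\eps\le1/2$, we have $\eps^K\le\eps^{c-1}+1/L$. Moreover, $K=\Oh(\log L)$, $q=\Omega(c)$ and $h=\Omega(\log n/\log^2L)$. So the bound in~\ref{it:pairs} is at most $2\eps^{c-1}+\Oh(\log^5L/L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
For (i), let $k\ge2$ be the largest integer with $2^k/k\le c$, and let $N=2^k$. By maximality, $k/N<2/c$. Every graph on $N$ vertices is $c$-linear, since $\min\{2^x,N\}\le(N/k)x$ for all positive integers $x$. In a uniformly random graph on $N$ vertices, the expected number of pure pairs with both sides of size $2k$ is at most $2\binom N{2k}^22^{-4k^2}<1$. Take a graph with no such pair and replace each vertex by an independent set of $u$ twins. The resulting graph has $n=Nu$ vertices and is still $c$-linear.

Suppose that it has a pure pair with both sides of size at least $4ku$. Each side meets at least $4k$ of the sets of twins, so we can select $2k$ sets for each side with no set selected twice. This gives a pure pair with sides of size $2k$ in the original graph, a contradiction. Finally, $4ku<8n/c$.

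For (ii), apply Lemma~\ref{lem:example} with $q=1$ and $h=L$, and use~\ref{it:pairs} with $\eps=1-\delta$. Choose $K$ so that $2\eps^K<\delta/2$, and then $L$ so large that the error term is less than $\delta/2$.
\end{proof}

\end{document}
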